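\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A variational formula for the critical surface]{A variational formula for the critical surface of two-component Bose--Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider trapped two-component Bose--Einstein condensates in $\R^2$ with intraspecies interactions $a_1,a_2\in(0,a^*)$ and interspecies interaction $\beta>0$. Peng, Zeng, Zhang and Zhou recently proved that a continuous surface $\beta=\gamma(a_1,a_2)$ separates existence from non-existence of ground states, and that for $a_1\neq a_2$ it lies strictly between the geometric and arithmetic means of $a^*-a_1$ and $a^*-a_2$. We give a short proof of this theorem from the Gagliardo--Nirenberg inequality and Rellich's theorem. The surface is defined by an explicit infimum, which also shows that it is concave, and the strict lower bound follows by truncating one component. No symmetrization, elliptic regularity or auxiliary minimizer is needed. We also simplify the proof of their non-existence result on the surface itself.
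\end{abstract}

\maketitle

\section{Introduction and main results}

Mixtures of two Bose--Einstein condensates have been produced in the laboratory since the experiment \cite{Myatt}. When the atoms attract one another, such a mixture may collapse, even if each of its components would be stable alone. A basic question is how strong the attraction between the components can be before the ground state disappears.

In the Gross--Pitaevskii description \cite{HS}, a ground state in $\R^2$ is a minimizer of
\begin{equation}\label{eq-e}
\mathfrak e(a_1,a_2,\beta):=\inf_{u\in\cM}\cE_{a_1,a_2,\beta}(u),\qquad u=(u_1,u_2),
\end{equation}
where
\begin{equation*}
\cE_{a_1,a_2,\beta}(u):=\sum_{i=1}^2\Big(\|\nabla u_i\|_2^2+\int_{\R^2}V_iu_i^2\,\rmd x-\frac{a_i}{2}\|u_i\|_4^4\Big)-\beta\|u_1u_2\|_2^2 .
\end{equation*}
Each component has unit mass: the constraint is
\begin{equation*}
\cM:=\Big\{u\in\cS \ \Big|\ \int_{\R^2}V_iu_i^2\,\rmd x<\infty,\ i=1,2\Big\},
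\quad
\cS:=\big\{u\in H^1(\R^2)^2\mid \|u_1\|_2=\|u_2\|_2=1\big\}.
\end{equation*}
We work with real functions, since passing to moduli does not increase the energy. The trapping potentials satisfy
\begin{equation}\label{eq-V}
V_i\in L^\infty_{\rm loc}(\R^2),\qquad \lim_{|x|\to\infty}V_i(x)=\infty,\qquad \inf_{\R^2}V_i=0,\qquad i=1,2.
\end{equation}
The parameters $a_i$ and $\beta$ measure the attraction within and between the components, respectively.

Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$ in $\R^2$. It is unique \cite{Kwong} and smooth, and $Q,\nabla Q$ decay exponentially \cite[Proposition 4.1]{GNN}. With $a^*:=\|Q\|_2^2$, the sharp Gagliardo--Nirenberg inequality \cite{Weinstein} reads
\begin{equation}\label{eq-GN}
\|v\|_4^4\le\frac{2}{a^*}\|\nabla v\|_2^2\,\|v\|_2^2,\qquad v\in H^1(\R^2),
\end{equation}
and its optimizer $q:=Q/\sqrt{a^*}$ satisfies
\begin{equation}\label{eq-q}
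\|q\|_2=\|\nabla q\|_2=1,\qquad \|q\|_4^4=2/a^*.
\end{equation}

Throughout the paper $0<a_1,a_2<a^*$, and we write
\begin{equation*}
b_i:=a^*-a_i,\qquad \beta_*:=\sqrt{b_1b_2},\qquad \beta^*:=\frac{b_1+b_2}{2}.
\end{equation*}
The following is known about \eqref{eq-e} for $\beta>0$.
\begin{itemize}
\item A minimizer exists for $\beta<\beta_*$, and there is none for $\beta>\beta^*$. See Guo, Zeng and Zhou \cite[Theorem 1.1]{GZZ}, and also Bao and Cai \cite[Theorem 2.6]{BC}.
\item If $0<|a_1-a_2|\le2\beta_*$, existence persists for $\beta$ slightly larger than $\beta_*$. See \cite[Theorem 1.2]{GZZ}.
\item Peng, Zeng, Zhang and Zhou \cite{PZZZ} settled the range between $\beta_*$ and $\beta^*$ by showing that the transition takes place across a single continuous surface.
\end{itemize}

Our purpose is to give a simpler proof of the last result. Set
\begin{equation*}
\cA(u):=\sum_{i=1}^2\Big(\|\nabla u_i\|_2^2-\frac{a_i}{2}\|u_i\|_4^4\Big),\qquad
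\cI(u):=\|u_1u_2\|_2^2,\qquad \cJ(u):=\frac{\cA(u)}{\cI(u)},
\end{equation*}
and define
\begin{equation}\label{eq-gamma}
\gamma=\gamma(a_1,a_2):=\inf\big\{\cJ(u)\mid u\in\cS,\ \cI(u)>0\big\}.
\end{equation}
This number does not involve the potentials. The two theorems below are \cite[Theorems 1.1 and 1.2]{PZZZ}, with the formula \eqref{eq-gamma} and the concavity added.

\begin{theorem}\label{thm-main}
Assume \eqref{eq-V} and $0<a_1,a_2<a^*$. Problem \eqref{eq-e} has a minimizer if $0<\beta<\gamma$ and has none if $\beta>\gamma$, and $\gamma$ is the only number with this property. The function $\gamma(a_1,a_2)$ is concave and continuous on $(0,a^*)^2$, and
\begin{equation*}
\begin{cases}
\gamma=a^*-a_1 & \text{if } a_1=a_2,\\
\beta_*<\gamma<\beta^* & \text{if } a_1\ne a_2.
\end{cases}
\end{equation*}
\end{theorem}

At $\beta=\gamma$ the potentials matter.

\begin{theorem}\label{thm-main-2}
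Assume \eqref{eq-V} and $0<a_1,a_2<a^*$. If $V_1$ and $V_2$ both vanish and are continuous at some point $x_0\in\R^2$, then \eqref{eq-e} has no minimizer for $\beta=\gamma$.
\end{theorem}

The proof of Theorem \ref{thm-main} in \cite{PZZZ} uses the infimum $\mathcal O(a_1,a_2,\beta)$ of the ratio of kinetic energy to total interaction energy, introduced in \cite{GZZ}, and obtains $\gamma$ implicitly from the equation $\mathcal O=1$. To see that this equation has only one root, the infimum is shown to be attained, by means of a relaxed problem, rearrangement, radial compactness, elliptic regularity and a Liouville theorem. The continuity of $\gamma$ is then derived from a Lipschitz estimate for $\mathcal O$, and $\gamma>\beta_*$ comes from a second compactness argument.

Two observations remove these steps. First, the energy is affine in $\beta$, so one can solve for $\beta$ before minimizing. This gives \eqref{eq-gamma}, which is a sharp threshold by its definition and is concave as an infimum of affine functions. Second, suppose $\gamma=\beta_*$ and $a_1<a_2$. Along a minimizing sequence, $u_1$ almost saturates \eqref{eq-GN}, while $u_1^2$ is $L^2$-close to $\kappa u_2^2$ for some $\kappa<1$. The truncation $(u_1-t)_+$ then keeps almost all of the $L^4$ norm but has mass at most about $\kappa$, which violates \eqref{eq-GN}. No limit function has to be extracted.

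\begin{remark}\rm
Several ingredients come from earlier work. The coercivity and scaling argument of Lemma \ref{lem-criterion} is that of \cite[Section 2]{GZZ}; see \cite{GS} for one component. The trial pair in Case 2 of Lemma \ref{lem-strict} is a symmetric version of the one in \cite[Lemma 3.1]{PZZZ}. Level truncation is a classical tool, and thresholds for coupled systems have been described by quotients before, for example in \cite{AC,YT}. An identity analogous to \eqref{eq-square}, for a constraint on the total mass, appears in \cite[Lemma 2.2]{YT}. For Theorem \ref{thm-main-2} we keep the plan of \cite{PZZZ}, including the use of rearrangement, but we need neither exponential decay of the auxiliary minimizer nor unique continuation.
\end{remark}

Section \ref{sec-2} derives the basic properties of \eqref{eq-gamma} and relates it to \eqref{eq-e}. Section \ref{sec-3} proves the strict bounds, which completes the proof of Theorem \ref{thm-main}, and then treats Theorem \ref{thm-main-2}. No result of \cite{BC,GZZ,PZZZ} is used in the proofs.

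\section{Properties of the auxiliary quotient}\label{sec-2}

The dilation $(T_\tau v)(x):=\tau v(\tau x)$, $\tau>0$, preserves the $L^2$ norm. Applied to both components, it gives
\begin{equation}\label{eq-scaling}
\cA(T_\tau u)=\tau^2\cA(u),\qquad \cI(T_\tau u)=\tau^2\cI(u).
\end{equation}
By \eqref{eq-GN} and \eqref{eq-gamma}, every $u\in\cS$ satisfies
\begin{equation}\label{eq-coercive}
\cA(u)\ge\sum_{i=1}^2\frac{b_i}{a^*}\|\nabla u_i\|_2^2,\qquad \cA(u)\ge\gamma\,\cI(u).
\end{equation}

\begin{lemma}\label{lem-basic}
We have $\beta_*\le\gamma\le\beta^*$, and $\gamma$ is concave and continuous on $(0,a^*)^2$.
\end{lemma}

\begin{proof}
Put $D(v):=\|\nabla v\|_2^2-\frac{a^*}{2}\|v\|_4^4$. Expanding the square shows that
\begin{equation}\label{eq-square}
\cA(u)-\beta_*\cI(u)=D(u_1)+D(u_2)+\frac12\big\|\sqrt{b_1}\,u_1^2-\sqrt{b_2}\,u_2^2\big\|_2^2 .
\end{equation}
For $u\in\cS$ the three terms on the right are non-negative by \eqref{eq-GN}, so $\gamma\ge\beta_*$. By \eqref{eq-q}, $\gamma\le\cJ(q,q)=\beta^*$. For fixed $u$, the quotient $\cJ(u)$ is affine in $(a_1,a_2)$. Hence $\gamma$ is a finite concave function on an open square, and is therefore continuous.
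\end{proof}

\begin{lemma}\label{lem-criterion}
Assume \eqref{eq-V}.
\begin{enumerate}
\item[(i)] If $0<\beta<\gamma$, then \eqref{eq-e} has a minimizer.
\item[(ii)] If $\beta>\gamma$, then $\mathfrak e(a_1,a_2,\beta)=-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq-coercive}, for $u\in\cM$,
\begin{equation*}
\cE_{a_1,a_2,\beta}(u)\ge\Big(1-\frac\beta\gamma\Big)\sum_{i=1}^2\frac{b_i}{a^*}\|\nabla u_i\|_2^2+\sum_{i=1}^2\int_{\R^2}V_iu_i^2\,\rmd x .
\end{equation*}
Thus a minimizing sequence $(u_{1n},u_{2n})$ is bounded in $H^1$, and
\[
\int_{|x|>R}u_{in}^2\,\rmd x\le \frac{C}{\inf_{|x|>R}V_i}
\]
for large $R$, with $C$ independent of $n$ and $R$. The right side tends to $0$ as $R\to\infty$. By Rellich's theorem, a subsequence converges to some $u\in\cS$ weakly in $H^1$, strongly in $L^2$ and almost everywhere. By \eqref{eq-GN} it also converges in $L^4$, so the quartic terms pass to the limit. The kinetic and potential terms are lower semicontinuous. Hence $u\in\cM$ is a minimizer.

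(ii) By \eqref{eq-gamma} there is $u\in\cS$ with $\cA(u)-\beta\cI(u)<0$. By density we may take $u_1,u_2\in C_c^\infty(\R^2)$. As $V_i$ is locally bounded, \eqref{eq-scaling} gives
\[
\cE_{a_1,a_2,\beta}(T_\tau u)=\tau^2\big(\cA(u)-\beta\cI(u)\big)+O(1)\to-\infty\qquad\text{as }\tau\to\infty. \qedhere
\]
\end{proof}

\section{Location of the critical surface and non-existence on it}\label{sec-3}

The only part of Theorem \ref{thm-main} that is still missing is the strictness of the two bounds.

\begin{lemma}\label{lem-strict}
If $a_1\ne a_2$, then $\beta_*<\gamma<\beta^*$.
\end{lemma}

\begin{proof}
\textbf{Case 1: The lower bound.} By symmetry we may assume $a_1<a_2$, so that $\kappa:=\sqrt{b_2/b_1}\in(0,1)$. Suppose that $\gamma=\beta_*$. Taking absolute values and using \eqref{eq-scaling}, we find non-negative pairs $u_n=(u_{1n},u_{2n})\in\cS$ with $\cI(u_n)=1$ and $\cA(u_n)\to\beta_*$. They are bounded in $H^1$ by \eqref{eq-coercive}, and \eqref{eq-square} gives
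\begin{equation*}
D(u_{1n})\to0,\qquad f_n:=u_{1n}^2-\kappa u_{2n}^2\to0\ \text{ in }L^2(\R^2).
\end{equation*}
Consequently
\begin{equation}\label{eq-limits}
\|u_{1n}\|_4^4=\kappa\,\cI(u_n)+\int_{\R^2}u_{1n}^2f_n\,\rmd x\to\kappa,
\qquad
\frac{2}{a^*}\|\nabla u_{1n}\|_2^2\to\kappa .
\end{equation}

Fix $t>0$ and let $v_n:=(u_{1n}-t)_+$. Then $v_n\in H^1(\R^2)$ and $\|\nabla v_n\|_2\le\|\nabla u_{1n}\|_2$. Since $\|u_{1n}\|_2=1$, the set $\{u_{1n}>t\}$ has measure at most $t^{-2}$. Therefore
\begin{align*}
\|v_n\|_2^2&\le\int_{\{u_{1n}>t\}}(\kappa u_{2n}^2+f_n)\,\rmd x\le\kappa+t^{-1}\|f_n\|_2,\\
\|u_{1n}-v_n\|_4^4&=\int_{\R^2}\min\{u_{1n},t\}^4\,\rmd x\le t^2\|u_{1n}\|_2^2=t^2 .
\end{align*}
The triangle inequality and \eqref{eq-GN}, applied to $v_n$, now yield
\begin{equation*}
\|u_{1n}\|_4\le t^{1/2}+\Big(\frac{2}{a^*}\|\nabla u_{1n}\|_2^2\Big)^{1/4}\big(\kappa+t^{-1}\|f_n\|_2\big)^{1/4}.
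\end{equation*}
Let $n\to\infty$, using \eqref{eq-limits}, and then let $t\to0$. We obtain $\kappa^{1/4}\le\kappa^{1/2}$, which is false for $0<\kappa<1$. Hence $\gamma>\beta_*$.

\textbf{Case 2: The upper bound.} By \eqref{eq-q}, for every $\lambda>0$,
\begin{equation*}
\gamma\le F(\lambda):=\cJ(T_\lambda q,T_{1/\lambda}q)=\frac{b_1\lambda^2+b_2\lambda^{-2}}{a^*h(\lambda)},
\qquad h(\lambda):=\int_{\R^2}q^2(\lambda x)\,q^2(x/\lambda)\,\rmd x .
\end{equation*}
The function $h$ is differentiable because $q$ and $\nabla q$ decay exponentially. Since $h(\lambda)=h(1/\lambda)$, we have $h'(1)=0$. Moreover $a^*h(1)=2$. Thus $F(1)=\beta^*$ and $F'(1)=b_1-b_2\ne0$, so $F$ takes values below $\beta^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Existence and non-existence are given by Lemma \ref{lem-criterion}. If a number $\gamma'\ne\gamma$ had the same property, then for a positive $\beta$ strictly between $\gamma$ and $\gamma'$ a minimizer would both exist and not exist. Lemma \ref{lem-basic} gives concavity and continuity, as well as $\gamma=\beta_*=\beta^*=a^*-a_1$ when $a_1=a_2$. The case $a_1\ne a_2$ is Lemma \ref{lem-strict}.
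\end{proof}

The rest of the paper concerns Theorem \ref{thm-main-2}, for which we do use a minimizer of \eqref{eq-gamma}. We recall two classical facts. The symmetric-decreasing rearrangements of non-negative $f,g\in H^1(\R^2)$ satisfy
\[
\|f^*\|_p=\|f\|_p,\qquad \|\nabla f^*\|_2\le\|\nabla f\|_2,\qquad \|f^*g^*\|_2\ge\|fg\|_2;
\]
see \cite[Section 3.3, Theorem 3.4 and Lemma 7.17]{LL}. Also, the radial subspace of $H^1(\R^2)$ embeds compactly into $L^4(\R^2)$; see \cite{Strauss}.

\begin{lemma}\label{lem-attained}
\begin{enumerate}
\item[(i)] Let $u\in H^1(\R^2)^2$ satisfy $\cI(u)>0$ and $\|u_i\|_2\le1$ for $i=1,2$. Put $\hat u_i:=u_i/\|u_i\|_2$. Then $\cJ(\hat u)\le\cJ(u)$.
\item[(ii)] The infimum \eqref{eq-gamma} is attained by a pair of non-negative, radial, non-increasing functions.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $m_i:=\|u_i\|_2^2\in(0,1]$. Since $a_i>0$,
\begin{equation*}
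\cA(u)\ge\sum_{i=1}^2m_i\Big(\|\nabla\hat u_i\|_2^2-\frac{a_i}{2}\|\hat u_i\|_4^4\Big)\ge m_1m_2\,\cA(\hat u),
\end{equation*}
where the last step holds because each bracket is non-negative by \eqref{eq-GN}. Divide by $\cI(u)=m_1m_2\,\cI(\hat u)$.

(ii) By rearrangement and \eqref{eq-scaling}, there is a minimizing sequence $u_n$ of non-negative, radial, non-increasing pairs with $\cI(u_n)=1$. It is bounded in $H^1$ by \eqref{eq-coercive}. A subsequence converges weakly in $H^1$ and strongly in $L^4$ to a non-negative, radial, non-increasing pair $u$. This pair satisfies $\cI(u)=1$, $\cA(u)\le\gamma$ and $\|u_i\|_2\le1$. By (i), $\hat u$ attains $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main-2}]
\textbf{Step 1: $\mathfrak e(a_1,a_2,\gamma)=0$.} By \eqref{eq-coercive} and $V_i\ge0$, we have $\mathfrak e(a_1,a_2,\gamma)\ge0$. For the opposite inequality, let $u$ be the minimizer from Lemma \ref{lem-attained}(ii). Choose $\eta\in C_c^\infty(B_2(0))$ with $0\le\eta\le1$ and $\eta=1$ on $B_1(0)$. For large $\tau$ put $\eta_\tau:=\eta(\cdot/\tau)$ and $v_\tau:=(\eta_\tau u_1,\eta_\tau u_2)$. We have $|\Delta\eta_\tau|\le C\tau^{-2}\mathbf 1_{\{|x|\ge\tau\}}$ and $\int_{|x|\ge\tau}u_i^2\,\rmd x\to0$, so an integration by parts gives
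\begin{equation*}
\|\nabla(\eta_\tau u_i)\|_2^2=\int_{\R^2}\big(\eta_\tau^2|\nabla u_i|^2-u_i^2\,\eta_\tau\Delta\eta_\tau\big)\,\rmd x\le\|\nabla u_i\|_2^2+o(\tau^{-2}).
\end{equation*}
Since $u_i$ is non-increasing with unit mass, $\pi|x|^2u_i^2(x)\le1$. Hence
\begin{equation*}
\int_{|x|\ge\tau}(u_1^2+u_2^2)^2\,\rmd x\le\frac{2}{\pi\tau^2}\int_{|x|\ge\tau}(u_1^2+u_2^2)\,\rmd x=o(\tau^{-2}),
\end{equation*}
and the cut-off changes each quartic term by $o(\tau^{-2})$. With Lemma \ref{lem-attained}(i) we get
\[
\gamma\le\cJ(\hat v_\tau)\le\cJ(v_\tau)\le\gamma+o(\tau^{-2}).
\]
As $\cI(\hat v_\tau)\to\cI(u)$, it follows that $\cA(\hat v_\tau)-\gamma\cI(\hat v_\tau)=o(\tau^{-2})$.

The pair $z_\tau:=(T_\tau\hat v_\tau)(\cdot-x_0)$ is supported in $B_2(x_0)$, so it belongs to $\cM$. By \eqref{eq-scaling},
\begin{equation*}
\cE_{a_1,a_2,\gamma}(z_\tau)=o(1)+\sum_{i=1}^2\frac{1}{\|\eta_\tau u_i\|_2^2}\int_{\R^2}V_i(x_0+y/\tau)\,\eta_\tau^2(y)\,u_i^2(y)\,\rmd y .
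\end{equation*}
Here $\|\eta_\tau u_i\|_2\to1$. The integrands are bounded by $\|V_i\|_{L^\infty(B_2(x_0))}u_i^2$, and they tend to $0$ pointwise by the assumption at $x_0$. Dominated convergence gives $\cE_{a_1,a_2,\gamma}(z_\tau)\to0$.

\textbf{Step 2: The value $0$ is not attained.} Suppose that $w\in\cM$ is a minimizer. We may assume $w_1,w_2\ge0$. By Step 1 and \eqref{eq-coercive},
\begin{equation*}
\cA(w)-\gamma\cI(w)=0,\qquad \int_{\R^2}V_iw_i^2\,\rmd x=0,\quad i=1,2 .
\end{equation*}
The second identity and \eqref{eq-V} show that $w_1$ has compact support. The first shows that $w$ minimizes $\cA-\gamma\cI$ on $\cS$. Hence, for some Lagrange multiplier $\mu\in\R$,
\begin{equation*}
-\Delta w_1+\mu w_1=a_1w_1^3+\gamma w_1w_2^2\ge0
\end{equation*}
in the sense of distributions. Choose $\xi\in\R^2$ with $|\xi|^2>\mu$, and test this equation with a function in $C_c^\infty(\R^2)$ that equals $\rme^{\xi\cdot x}$ near the support of $w_1$. The result is
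\begin{equation*}
(\mu-|\xi|^2)\int_{\R^2}w_1\,\rme^{\xi\cdot x}\,\rmd x\ge0 .
\end{equation*}
This forces $w_1=0$, contrary to $\|w_1\|_2=1$.
\end{proof}

\end{document}
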